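\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}

\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\toba}{\mathscr B}
\newcommand{\Jc}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\tw}{\mathsf t}
\newcommand{\bb}{\mathsf b}
\newcommand{\Tt}{\mathtt T}
\newcommand{\ydG}{{}^{\Bbbk G}_{\Bbbk G}\mathcal{YD}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
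\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\begin{document}

\title[Standard braidings and parity]{Pointed Hopf algebras over non-abelian groups with standard braidings: a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Angiono, Lentner and Sanmarco, of the finite-dimensional pointed Hopf algebras whose infinitesimal braiding lies in one of the large rank families of Heckenberger and Vendramin.

One explicit group cocycle makes the braiding diagonal. An induction on reflections then shows that the ribbon twist acts by $(-1)^n$ on $\Tor_n$ of the Nichols algebra for $n\le 3$. The case $n=2$ gives generation in degree one, and the case $n=3$ removes all obstructions to constructing Hopf $2$-cocycles. This determines the liftings and shows that they are cocycle deformations. The induction also yields a minimal presentation. In types $\delta$, $\epsilon$ and $\phi_4$ it contains relations that are absent from the earlier list.
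\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

A Hopf algebra $H$ is pointed if its coradical is a group algebra $\Bbbk G$. Small quantum groups are the basic finite-dimensional examples. The Lifting Method of Andruskiewitsch and Schneider \cite{AS1} studies $H$ through the graded Hopf algebra $\gr H$ of the coradical filtration. Its degree one part determines a Yetter--Drinfeld module $M$, the infinitesimal braiding, which generates a copy of the Nichols algebra $\toba(M)$. One has to find the $M$ with $\dim\toba(M)<\infty$, to prove that $\gr H=\toba(M)\#\Bbbk G$ (generation in degree one), and to recover all $H$ with this graded algebra (the liftings).

For abelian $G$ these problems were treated in \cite{AS2,H2,An,AnG}. For non-abelian $G$ and non-simple $M$, the first one was solved by Heckenberger and Vendramin \cite{HV}. Apart from examples of rank two and three, their list consists of five families $\alpha_\theta$, $\gamma_\theta$, $\delta_\theta$, $\epsilon_\theta$, $\phi_4$. Lentner had constructed Nichols algebras of these types by folding Nichols algebras of Cartan type \cite{L}.

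The other two problems were solved for the five families by Angiono, Lentner and Sanmarco \cite{ALS}. They twist $M$ to a diagonal braiding by computing, case by case, with the cohomology of the groups that occur in small rank. They import generation in degree one from the diagonal setting \cite{An}. They derive a presentation of $\toba(M)$ through an auxiliary pre-Nichols algebra and its coinvariants. Finally they build cleft objects one layer of relations at a time, following \cite{A+}, and prove that these are non-zero with the help of the diagonal liftings \cite{AAG,AnG}. The same lifting strategy has been applied to exceptional examples of rank two in \cite{AnS} and recently in \cite{AnGu}. Generation in degree one is also the subject of the recent preprint \cite{X}, whose full text we have not seen and which we do not use.

\subsection{Goals and content}

We reprove the three main results of \cite{ALS}, for all five families at once. Let $G$ be a finite group and let $M$ belong to one of the families.
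\begin{itemize}[leftmargin=*]
\item If $\supp M$ generates $G$, then a $2$-cocycle on $G$ twists $M$ to diagonal type (Theorem \ref{thm:twist}).
\item A finite-dimensional pointed Hopf algebra with infinitesimal braiding $M$ is generated in degree one (Theorem \ref{thm:generation}).
\item The liftings of $M$ are the members of a family $\cL(\lambda)$ given by generators and relations, and all are cocycle deformations of $\toba(M)\#\Bbbk G$ (Theorem \ref{thm:liftings}).
\end{itemize}
The last two follow from a single fact, Corollary \ref{cor:parity}: for $n\le3$, each $g\in G$ acts by $(-1)^n$ on the component of degree $g$ of $\Tor_n^{\toba(M)}(\Bbbk,\Bbbk)$. Besides the standard material in \S\ref{sec:prelim}, the only input is Heckenberger's reflection theorem. We use no result of \cite{ALS}, and no presentation, generation or lifting theorem for diagonal type.

One statement needs a correction. In types $\delta_\theta$, $\epsilon_\theta$ and $\phi_4$ the relations listed in \cite{ALS} do not suffice to define $\toba(M)$, so the lifting theorem cannot hold with that list; see Remark \ref{rem:missing}. We prove it for any space of defining relations, and we determine these relations. Our references to \cite{ALS} are to its arXiv version.

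Several ideas are borrowed. Comparing adjacent Weyl chambers through a rank one subalgebra is in the spirit of Demazure's proof of Bott's theorem \cite{De}. The model for our parity statement is the vanishing of odd cohomology for small quantum groups of large order \cite{GK}. The duality argument for generation in degree one is from \cite{AS2}. Comparing the self-braidings of generators and relations appears in \cite{AKM,ALS}. The obstruction theory of graded Hopf cocycles is discussed in \cite{GrM,GaM}. Conjugating relations by a linear form goes back to \cite{Ma}, and the induction that exhausts the liftings follows \cite{A+,AnG}. Our contribution is the uniform cocycle, the parity theorem with its consequence for the relations, and its use in place of the cleft object computations.

In \S\ref{sec:prelim} we fix notation. In \S\ref{sec:twist} we construct the twist, and in \S\ref{sec:parity} we prove parity and generation in degree one. The relations are made explicit in \S\ref{sec:relations}. The liftings are classified in \S\ref{sec:liftings}, which does not depend on \S\ref{sec:relations}. We end with two questions in \S\ref{sec:future}.

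\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Conventions}
The field $\Bbbk$ is algebraically closed of characteristic zero, and $G$ is a finite group, so $\ydG$ is semisimple. Subscripts denote degrees in $G$ or in a root lattice, and superscripts denote $\mathbb N_0$-degrees. An element $y$ is $(g,1)$-primitive if $\Delta(y)=y\ot1+g\ot y$. For general facts on Nichols algebras see \cite{AS1,HS}.

\subsection{Nichols algebras and their relations}

The \emph{ribbon twist} of $V\in\ydG$ is the automorphism
\[
\tw(v)=g\cdot v,\qquad v\in V_g .
\]
It commutes with all morphisms in $\ydG$.

For an augmented algebra $A$ put $H_n(A)=\Tor^A_n(\Bbbk,\Bbbk)$. This is the homology of the bar complex, whose terms are $(A^+)^{\ot n}$. Let $T=T(V)$ and let $\pi\colon T\to\toba(V)=T/\Jc$ be the projection. Then $H_n(\toba(V))$ is a graded object of $\ydG$. We have $H_1(\toba(V))=V$ and the usual isomorphism
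\begin{equation}\label{eq:hopf}
\Jc/(T^+\Jc+\Jc T^+)\simeq H_2(\toba(V)),\qquad \textstyle\sum y_iz_i\mapsto\big[\sum\pi(y_i)\ot\pi(z_i)\big],
\end{equation}
where $y_i,z_i\in T^+$. A \emph{space of relations} is a graded Yetter--Drinfeld submodule $R\subset\Jc$ complementary to $T^+\Jc+\Jc T^+$. It generates $\Jc$ minimally, and $R\simeq H_2(\toba(V))$.

A \emph{lifting} of $V$ is a Hopf algebra $L$ with $\gr L\simeq\toba(V)\#\Bbbk G$. Every lifting admits a \emph{lifting map} \cite[Proposition 2.4]{AV}. This is a Hopf algebra surjection $\varphi\colon T\#\Bbbk G\to L$, equal to the identity on $G$, whose associated graded map is $\pi\#\id$. The $(g,1)$-primitive elements of $L$ form the space $\varphi(V_g)\oplus\Bbbk(1-g)$.

\subsection{Cocycles}\label{subsec:cocycles}

Let $\sigma\in Z^2(G,\Bbbk^\times)$ be normalized. The twist $V^\sigma$ is the $G$-graded space $V$ with the action
\[
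g\cdot_\sigma v=\sigma(g,h)\,\sigma(ghg^{-1},g)^{-1}\,g\cdot v,\qquad v\in V_h .
\]
Twisting is a braided autoequivalence of $\ydG$, whose monoidal structure is multiplication by $\sigma(g,h)$ on $V_g\ot U_h$ \cite{MO}. It visibly preserves $\tw$. Rescaling words by values of $\sigma$ therefore gives a linear isomorphism $T(V^\sigma)\to T(V)$ that matches the defining ideals, and
\begin{equation}\label{eq:twistH}
H_n(\toba(V^\sigma))\simeq H_n(\toba(V))^\sigma .
\end{equation}

A Hopf $2$-cocycle on a Hopf algebra $H$ is a convolution-invertible form $\omega$ on $H\ot H$ for which
\begin{equation}\label{eq:dot}
a\bullet b=\omega(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}
\end{equation}
is associative with unit $1$. The \emph{cocycle deformation} $H^\omega$ is the coalgebra $H$ with product $\omega(a_{(1)},b_{(1)})a_{(2)}b_{(2)}\omega^{-1}(a_{(3)},b_{(3)})$; it is a Hopf algebra \cite{DT}. The algebra $H_\omega=(H,\bullet)$ is a right $H$-cleft object and an $(H^\omega,H)$-biGalois object, both coactions being $\Delta$. Thus its left Hopf algebra is $L(H_\omega,H)=H^\omega$ \cite{S}.

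\subsection{Cartan type at $-1$ and reflections}\label{subsec:reflections}

Let $\varDelta$ be a finite simply-laced root system, possibly reducible, with simple roots $\alpha_a$ and root lattice $\Lambda$. Put $Q(\mu)=(\mu,\mu)/2$, normalized to be $1$ on roots. A bicharacter $q$ on $\Lambda$ is \emph{of Cartan type $\varDelta$ at $-1$} if
\[
q(\mu,\mu)=(-1)^{Q(\mu)}\qquad\text{for all }\mu\in\Lambda .
\]
Equivalently, $q(\alpha_a,\alpha_a)=-1$ and $q(\alpha_a,\alpha_b)q(\alpha_b,\alpha_a)=(-1)^{(\alpha_a,\alpha_b)}$ for all $a,b$. Let $\toba_q$ be the Nichols algebra with generators $w_a$ of weight $\alpha_a$ and braiding matrix $(q(\alpha_a,\alpha_b))$. We write $[y,z]=yz-q(\mu,\nu)zy$ for $y,z$ of weights $\mu,\nu$.

Fix a vertex $a$, and write $\alpha=\alpha_a$, $w=w_a$, $B=\toba_q$, and $s$ for the reflection in $\alpha$. Let $K$ be the subalgebra of right coinvariants of the projection $B\to\Bbbk[w]/(w^2)$. Then $B=K\oplus Kw$, $K_\alpha=0$, and $w_b\in K$ for $b\ne a$. The algebra $K$ is stable under $e=[w,-]$ and under the skew derivation $f$ with $f(w_b)=\delta_{ab}$. These satisfy $e^2=f^2=0$ and, for $y$ of weight $\mu$,
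\begin{equation}\label{eq:leibniz}
e(yz)=e(y)z+q(\alpha,\mu)\,y\,e(z),\qquad f(yz)=f(y)z+q(\mu,\alpha)\,y\,f(z).
\end{equation}
In $B$ we have $wy=q(\alpha,\mu)yw+e(y)$. In the same way, let $B'=K\oplus Kw'$ be the smash product in which $w'$ has weight $-\alpha$ and
\[
w'^2=0,\qquad w'y=q(\mu,\alpha)\,yw'+f(y),\quad y\in K_\mu .
\]

\begin{theorem}[{\cite[Proposition 1]{H1}, \cite[Theorem 1]{AHS}}]\label{thm:reflection}
Let $q'=q\circ(s\times s)$. There is an algebra isomorphism $\Tt_a\colon\toba_{q'}\to B'$ with $\Tt_a(w_a)=w'$, $\Tt_a(w_b)=[w_a,w_b]$ if $b$ is adjacent to $a$, and $\Tt_a(w_b)=w_b$ otherwise. It takes weight $\mu$ to weight $s\mu$.
\end{theorem}

Note that $q'$ is again of Cartan type $\varDelta$ at $-1$.

\subsection{The Heckenberger--Vendramin families}\label{subsec:families}

Each type is given by a tree $D$ on $\{1,\dots,\theta\}$ and an integer $\ell\ge2$. For $\alpha_\theta$, $\delta_\theta$, $\epsilon_\theta$, the tree is the Dynkin diagram $A_\theta$, $D_\theta$, $E_\theta$, and $\ell=\theta$. For $\gamma_\theta$ and $\phi_4$ it is the path $1,2,\dots,\theta$, with $\ell=\theta-1$ and $\ell=2$ respectively.

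Let $\kappa\in G$ be central of order two. Let $g_i\in G$ have conjugacy class $\{g_i,\kappa g_i\}$ for $i\le\ell$, and be central for $i>\ell$. Let $\chi_i$ be a character of the centralizer of $g_i$ with $\chi_i(g_i)=-1$. Assume the following for $i\ne j$.
\begin{enumerate}[leftmargin=*,label=\rm(H\arabic*)]
\item\label{H1} If $i,j\le\ell$ are adjacent, then $g_ig_j=\kappa g_jg_i$ and $\chi_i(\kappa g_j^2)\chi_j(\kappa g_i^2)=1$.
\item\label{H2} In all other cases $g_ig_j=g_jg_i$, and $\chi_i(g_j)\chi_j(g_i)$ is $-1$ or $1$ according as $i,j$ are adjacent or not.
\item\label{H3} If $i,j\le\ell$ are not adjacent, then $\chi_i(\kappa)=\chi_j(\kappa)$.
\end{enumerate}
Let $M_i\in\ydG$ be the simple object induced from $(g_i,\chi_i)$. Then $M=\bigoplus_iM_i$ is a module of the given type, and $\dim\toba(M)<\infty$ \cite{HV}. From now on $M$ denotes such a module. Note that $\tw=-\id$ on $M$. The conditions are inherited by $M^*$, with data $(g_i^{-1},\chi_i^{-1})$, and by the restriction of $M$ to the subgroup generated by $\supp M$.

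\section{Trivializing the action of the center}\label{sec:twist}

In this section $\supp M$ generates $G$. Then $\Gamma=G/\langle\kappa\rangle$ is abelian, and $ghg^{-1}h^{-1}=\kappa^{\bb(g,h)}$ for an alternating biadditive form $\bb\colon G\times G\to\F_2$. In particular squares are central. Write $\chi_i(\kappa)=(-1)^{p_i}$ with $p_i\in\F_2$.

\begin{lemma}\label{lem:p}
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item There is a homomorphism $p\colon G\to\F_2$ with $p(g_i)=p_i$ and $p(\kappa)=0$. For all $x,y,z\in G$,
\begin{equation}\label{eq:wedge}
p(x)\bb(y,z)+p(y)\bb(z,x)+p(z)\bb(x,y)=0 .
\end{equation}
\item We have $\tw^2=\id$ on $T(M)$.
\item If $p(g)=1$, then $\kappa$ is not a power of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\bb_{ij}=\bb(g_i,g_j)$. We claim that $p_i\bb_{jk}+p_j\bb_{ki}+p_k\bb_{ij}=0$. This is clear if two indices coincide. Otherwise at most two of the three values of $\bb$ are non-zero, since $D$ is a tree. If only $\bb_{ij}$ is, then $\kappa$ is a commutator in the centralizer of $g_k$, so $p_k=0$. If $\bb_{ij}=\bb_{jk}=1$, then $p_i=p_k$ by \ref{H3}. This proves the claim.

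Choose $i,j$ with $\bb_{ij}=1$. By the claim, $p=p_i\bb(g_j,-)+p_j\bb(g_i,-)$ has the required values. The left side of \eqref{eq:wedge} is triadditive and vanishes on generators, so it vanishes.

(b) Let $v=v_1\ot\dots\ot v_n$, where $v_a$ has degree $h_a$ and lies in some $M_i$. The center of $G$ acts on $v_a$ by a character $\rho_a$. We have $\rho_a(\kappa)=(-1)^{p(h_a)}$ and $\rho_a(h_a^2)=1$. By \ref{H1} and \ref{H2},
\[
\rho_a(h_c^2)\rho_c(h_a^2)=(-1)^{(p(h_a)+p(h_c))\bb(h_a,h_c)} .
\]
Now $(h_1\cdots h_n)^2=\prod_ah_a^2\prod_{a<c}\kappa^{\bb(h_a,h_c)}$. So this element acts on $v$ by $(-1)^m$ with
\[
m=\sum_{a<c}\ \sum_{d\ne a,c}\bb(h_a,h_c)\,p(h_d).
\]
Grouping the terms by the set $\{a,c,d\}$ and using \eqref{eq:wedge}, we get $m=0$.

(c) Suppose $\kappa=g^m$. Applying $p$ shows that $m$ is even, so $\kappa$ acts trivially on $T(M)_g$ by (b). But this space is non-zero, since $\supp M$ generates the finite group $G$, and $\kappa$ acts on it by $(-1)^{p(g)}=-1$.
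\end{proof}

\begin{prop}\label{prop:sigma}
There is $\sigma\in Z^2(G,\Bbbk^\times)$ such that $\sigma(\kappa,g)\sigma(g,\kappa)^{-1}=(-1)^{p(g)}$ for all $g\in G$.
\end{prop}

\begin{proof}
We may assume $p\ne0$. Taking $p(z)=1$ in \eqref{eq:wedge} shows that $\ker p$ is abelian. Write $\Gamma$ as a product of cyclic groups $\langle u_j\rangle$ of prime power order. The $u_j$ with $p(u_j)=1$ have orders that are powers of two; let $u_1$ be one of least order. Replacing each of the others by $u_ju_1$, we may assume that $p(u_j)=0$ for $j>1$.

Let $A\subset\ker p$ be the preimage of $\langle u_j:j>1\rangle$, and let $t\in G$ be a preimage of $u_1$. By Lemma \ref{lem:p}(c) we have $\kappa\notin\langle t\rangle$, so $G=A\rtimes\langle t\rangle$. Let $n$ be the order of $t$, and consider the endomorphism
\[
N(u)=\prod_{j=0}^{n-1}t^jut^{-j}=(ut)^n
\]
of the abelian group $A$. Since $p(ut)=1$, Lemma \ref{lem:p}(c) gives $\kappa\notin N(A)$. Choose a character $\psi$ of $A$, trivial on $N(A)$, with $\psi(\kappa)=-1$.

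The automorphism $(z,u)\mapsto(z\psi(u),tut^{-1})$ of $\Bbbk^\times\times A$ has order dividing $n$. It thus defines a central extension $(\Bbbk^\times\times A)\rtimes\langle t\rangle$ of $G$, with cocycle
\[
\sigma(ut^m,u't^{m'})=\prod_{j=0}^{m-1}\psi(t^ju't^{-j}).
\]
For $g=ut^m$ we get $\sigma(\kappa,g)=1$ and $\sigma(g,\kappa)=(-1)^m=(-1)^{p(g)}$.
\end{proof}

\begin{theorem}\label{thm:twist}
Assume that $\supp M$ generates $G$, and let $\sigma$ be as above. Then $\kappa$ acts trivially on $W=M^\sigma$, and $W$ is of diagonal type. More precisely, $W$ is of Cartan type $\varDelta$ at $-1$, where $\varDelta$ has diagram $D\sqcup D$ in types $\alpha_\theta,\delta_\theta,\epsilon_\theta$, diagram $A_{2\theta-1}$ in type $\gamma_\theta$, and diagram $E_6$ in type $\phi_4$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:sigma}, $\kappa$ acts trivially on $W$. So $W$ is a Yetter--Drinfeld module over the abelian group $\Gamma$ with the same braiding, and it is of diagonal type.

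For each $i$ choose an eigenvector $w_i\in M_i^\sigma$ for $G$, with character $\xi_i$. If $i\le\ell$, write $w_i=x+x'$ with $x,x'$ of degrees $g_i,\kappa g_i$. Both are non-zero, and $w_{\bar\imath}=x-x'$ is an eigenvector with character $\xi_{\bar\imath}=\xi_i\cdot(-1)^{\bb(-,g_i)}$. We say that $i$ and $\bar\imath$ lie over $i$. In this basis, the braiding matrix is $q_{ab}=\xi_b(g_i)$ for $a$ over $i$. Since $\tw=-\id$ on $W$, we have $q_{aa}=-1$.

Let $a$ lie over $i$ and $b$ over $j$. If $g_i$ and $g_j$ commute, the two factors coming from $\sigma$ cancel, and $q_{ab}q_{ba}=\chi_i(g_j)\chi_j(g_i)$. This is $1$ for $i=j$ and is given by \ref{H2} otherwise.

Suppose they do not commute. The map $\tw$ acts on $w_a\ot w_b$ by $q_{ab}q_{ba}$, which is therefore $\pm1$ by Lemma \ref{lem:p}(b). This sign changes if $a$, or $b$, is replaced by the other index over the same vertex. So the edges between $\{i,\bar\imath\}$ and $\{j,\bar\jmath\}$ form a perfect matching.

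Since $D$ is a tree, the diagram over $\{1,\dots,\ell\}$ consists of two disjoint copies of that part of $D$. If $\ell<\theta$, both vertices over $\ell$ are joined to $\ell+1$, and the rest of $D$ is unchanged. This gives the stated diagrams.
\end{proof}

The involution $i\leftrightarrow\bar\imath$ is a diagram automorphism, and the $G$-homogeneous vectors $w_i\pm w_{\bar\imath}$ are its eigenvectors. Thus $W$ is a folding in the sense of \cite{L}.

\section{Parity and generation in degree one}\label{sec:parity}

\subsection{Comparing a Nichols algebra with its reflection}

We keep the notation of \S\ref{subsec:reflections}. By Theorem \ref{thm:reflection},
\begin{equation}\label{eq:Bprime}
H_n(B')_\nu\simeq H_n(\toba_{q'})_{s\nu}.
\end{equation}

\begin{lemma}\label{lem:compare}
Let $\mu\in\Lambda$. There are exact sequences
\begin{gather}
H_n(B)_{\mu-\alpha}\to H_n(K)_\mu\to H_n(B)_\mu\to H_{n-1}(B)_{\mu-\alpha},\label{eq:lesB}\\
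H_n(B')_{\mu+\alpha}\to H_n(K)_\mu\to H_n(B')_\mu,\label{eq:lesBp}
\end{gather}
in which the maps leaving $H_n(K)$ are induced by the inclusions. If $(\mu,\alpha)$ is odd, then $H_n(B)_\mu\simeq H_n(B')_{\mu+\alpha}$.
\end{lemma}

\begin{proof}
Extend $e$ and $f$ to the tensor powers of $K$ by the rules \eqref{eq:leibniz}. They still have square zero, because $q(\alpha,\alpha)=-1$. They preserve $K^+$ and commute with multiplication. So they act on the bar resolution $P=K\ot(K^+)^{\ot\bullet}$ of $\Bbbk$ and on the bar complex $C=\Bbbk\ot_KP$.

Letting $w$ act by $e$ makes $P$ a complex of $B$-modules. Put $E=B/K^+B=\Bbbk[w]/(w^2)$. Since $B$ is free over $K$ and $E\ot_B-=\Bbbk\ot_K-$, the complex of $E$-modules $C$ represents $E\ot^L_B\Bbbk$. Hence $\Bbbk\ot^L_B\Bbbk=\Bbbk\ot^L_EC$. Using the periodic resolution of $\Bbbk$ over $E$, we see that $H_*(B)_\mu$ is the homology of the total complex $X_\mu$ of
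\[
\cdots\xrightarrow{\ e\ }C_{\mu-2\alpha}\xrightarrow{\ e\ }C_{\mu-\alpha}\xrightarrow{\ e\ }C_\mu .
\]
Likewise $H_*(B')_\mu$ is the homology of the total complex $X'_\mu$ of
\[
\cdots\xrightarrow{\ f\ }C_{\mu+2\alpha}\xrightarrow{\ f\ }C_{\mu+\alpha}\xrightarrow{\ f\ }C_\mu .
\]
The last column $C_\mu$ is a subcomplex of each. The quotients are $X_{\mu-\alpha}$ and $X'_{\mu+\alpha}$, shifted by one. This gives \eqref{eq:lesB} and \eqref{eq:lesBp}.

For $y\in K_\nu$ we have
\begin{align*}
fe(y)&=y-wf(y)-q(\alpha,\nu)f(y)w-q(\alpha,\nu)q(\nu,\alpha)y,\\
ef(y)&=wf(y)+q(\alpha,\nu)f(y)w .
\end{align*}
Thus $ef+fe=1-(-1)^{(\nu,\alpha)}$ in weight $\nu$. This identity passes to tensor products, because the mixed terms $e\ot f$ and $f\ot e$ cancel. So it holds on $C$.

If $(\mu,\alpha)$ is odd, then $ef+fe=2$ on every $C_{\mu+j\alpha}$. The rows above are then exact except at the right end. So $X_\mu$ and $X'_{\mu+\alpha}$ are quasi-isomorphic to $C_\mu/eC_{\mu-\alpha}$ and $C_{\mu+\alpha}/fC_{\mu+2\alpha}$. The maps $e$ and $f/2$ induce mutually inverse isomorphisms between these two complexes.
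\end{proof}

\subsection{The parity theorem}

\begin{theorem}\label{thm:parity}
Let $q$ be of Cartan type $\varDelta$ at $-1$, and let $n\le3$. If $H_n(\toba_q)_\mu\ne0$, then $\mu$ is a sum of $n$ positive roots and $Q(\mu)\equiv n\pmod 2$.
\end{theorem}

\begin{proof}
The weight $\mu$ is a non-negative combination of simple roots. We argue by induction on its height, for all $q$ and all $n\le3$ at once. If $\mu=0$ then $n=0$. Otherwise choose a simple root $\alpha$ with $m=(\mu,\alpha)>0$.

Let $\nu$ be $\mu$ or $\mu+\alpha$, and suppose that $H_n(B')_\nu\ne0$. The height of $s\nu$ is smaller than that of $\mu$. By \eqref{eq:Bprime} and induction, $Q(\nu)\equiv n$, and $\nu$ is a sum of $n$ roots from
\[
s\varDelta_+=(\varDelta_+\setminus\{\alpha\})\cup\{-\alpha\}.
\]
Every root $\beta$ in this set has $(\beta,\alpha)\le1$, so $(\nu,\alpha)\le n\le3$. Moreover $-\alpha$ does not occur in the sum, since otherwise $(\nu,\alpha)\le-2+2=0$. So $\nu$ is a sum of $n$ positive roots different from $\alpha$.

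\emph{Suppose $m$ is odd.} By Lemma \ref{lem:compare}, $H_n(B')_{\mu+\alpha}\ne0$, so $m+2\le n\le3$. Hence $m=1$, $n=3$ and $\mu+\alpha=\beta_1+\beta_2+\beta_3$ with all $(\beta_j,\alpha)=1$. Then $\beta_1-\alpha$ is a positive root, and $Q(\mu)=Q(\mu+\alpha)-2\equiv n$.

\emph{Suppose $m$ is even.} Then $(\mu+\alpha,\alpha)\ge4$, so $H_n(B')_{\mu+\alpha}=0$. By \eqref{eq:lesB} and \eqref{eq:lesBp},
\begin{equation}\label{eq:bound}
\dim H_n(B)_\mu\le\dim H_n(B')_\mu+\dim H_{n-1}(B)_{\mu-\alpha}.
\end{equation}
If the first summand is non-zero, take $\nu=\mu$ above. If the second is, apply induction to $\mu-\alpha$ and use $Q(\mu)=Q(\mu-\alpha)+m-1$.
\end{proof}

\begin{coro}\label{cor:parity}
Let $M\in\ydG$ be as in \S\ref{subsec:families}. Then $\tw=(-1)^n$ on $H_n(\toba(M))$ for $n\le3$. In particular, $\tw=\id$ on any space of relations, and $\Hom_G(H_3(\toba(M)),\Bbbk)=0$.
\end{coro}

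\begin{proof}
The action of $\tw$ involves only the subgroup generated by $\supp M$, so we may assume that this is $G$. By \eqref{eq:twistH} we may replace $M$ by the module $W$ of Theorem \ref{thm:twist}. On elements of weight $\mu$ in the bar complex of $\toba(W)=\toba_q$, the map $\tw$ acts by $q(\mu,\mu)=(-1)^{Q(\mu)}$. Now Theorem \ref{thm:parity} applies. Finally, a $G$-invariant form $F$ satisfies $F\circ\tw=F$, so it vanishes where $\tw=-\id$.
\end{proof}

\subsection{Generation in degree one}

\begin{theorem}\label{thm:generation}
Let $H$ be a finite-dimensional pointed Hopf algebra with group $G$ and infinitesimal braiding $M$ of type $\alpha_\theta$, $\gamma_\theta$, $\delta_\theta$, $\epsilon_\theta$ or $\phi_4$. Then $\gr H\simeq\toba(M)\#\Bbbk G$.
\end{theorem}

\begin{proof}
Write $\gr H=S\#\Bbbk G$. The graded dual $S^*$ is generated by $M^*$, and it suffices to show that the projection $S^*\to\toba(M^*)$ is injective.

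Otherwise let $I$ be the non-zero component of least degree of its kernel. Then $I$ consists of primitive elements, and by \eqref{eq:hopf} it is a quotient of $H_2(\toba(M^*))$. Take $0\ne y\in I_g$. Corollary \ref{cor:parity} gives $g\cdot y=y$, so $c(y\ot y)=y\ot y$ and
\[
\Delta(y^n)=\sum_k\binom nk y^k\ot y^{n-k}.
\]
In characteristic zero it follows by induction that $y^n\ne0$ for all $n$. This contradicts $\dim S^*<\infty$.
\end{proof}

\section{Generators and relations for Nichols algebras}\label{sec:relations}

Let $q$ be of Cartan type $\varDelta$ at $-1$. Fix a reduced expression $s_{a_1}\cdots s_{a_N}$ of the longest element of the Weyl group. For $\beta=s_{a_1}\cdots s_{a_{j-1}}\alpha_{a_j}$, let $w_\beta=\Tt_{a_1}\cdots\Tt_{a_{j-1}}(w_{a_j})$ be the usual root vector. It is well defined, because at each step the image under $\Tt_a$ lies in the corresponding subalgebra $K$ \cite[\S14.1]{HS}. We use the same symbol for a homogeneous representative in the tensor algebra.

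A \emph{fork} $(a,b;j_1,\dots,j_k)$, $k\ge0$, consists of an unordered pair of non-adjacent vertices $a\ne b$ and a path $j_1,\dots,j_k$, disjoint from them, with $j_1$ adjacent to both. Its \emph{weight} is $\alpha_a+\alpha_b+2(\alpha_{j_1}+\dots+\alpha_{j_k})$. Its \emph{relation} is $[w_a,w_b]$ if $k=0$, and otherwise
\begin{equation}\label{eq:fork}
\big[[y,w_a],[y,w_b]\big],\qquad y=[\dots[[w_{j_k},w_{j_{k-1}}],w_{j_{k-2}}],\dots,w_{j_1}].
\end{equation}

\begin{theorem}\label{thm:presentation}
The squares $w_\beta^2$, $\beta\in\varDelta_+$, and the relations of all forks form a minimal set of defining relations of $\toba_q$.
\end{theorem}

\begin{proof}
These elements have pairwise distinct weights. By \eqref{eq:hopf}, two steps suffice.

\emph{Step 1. If $H_2(\toba_q)_\mu\ne0$, then it has dimension one, and $\mu$ is twice a positive root or the weight of a fork.}

We use induction on the height. In height two the claim is the description of $\ker(\id+c)$. In greater height, choose $\alpha$ with $m=(\mu,\alpha)>0$. By the proof of Theorem \ref{thm:parity}, $m$ is even. As $H_1(B)_{\mu-\alpha}=0$, \eqref{eq:bound} gives $\dim H_2(B)_\mu\le\dim H_2(\toba_{q'})_{s\mu}$. So the claim holds for $\nu=s\mu$ by induction, and the dimension is one. If $\nu$ is twice a root, so is $\mu$.

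Suppose $\nu$ is the weight of a fork. It pairs non-negatively with the simple roots in that fork, whereas $(\nu,\alpha)=-m\le-2$. So $\alpha$ lies outside the fork. If $k=0$, it is adjacent to both $a$ and $b$. If $k\geq1$, it is adjacent to some $j_i$. Here $i=k$, since a connected simply-laced Dynkin diagram has at most one branch vertex, of valency three. In both cases $m=2$, and $\mu$ is the weight of the fork prolonged by $\alpha$.

\emph{Step 2. Each listed element is a relation with non-zero class in $H_2$.}

Let $Q(\mu)$ and $(\mu,\alpha)$ be even. Then $Q(\mu-\alpha)$ is odd, so $H_2(B)_{\mu-\alpha}=0$ by Theorem \ref{thm:parity}. By \eqref{eq:lesB}, the map $H_2(K)_\mu\to H_2(B)_\mu$ is injective. Hence a cycle of weight $\mu$ in $K^+\ot K^+$ that is non-zero in $H_2(B')$ is also non-zero in $H_2(B)$.

Start with the non-zero class of $w_{a_j}\ot w_{a_j}$ and apply $\Tt_{a_{j-1}},\dots,\Tt_{a_1}$ in turn. We find that $w_\beta\ot w_\beta$ is a cycle with non-zero class.

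For a fork, start with the cycle of $[w_a,w_b]$ and apply $\Tt_{j_1},\dots,\Tt_{j_k}$ in turn. At each step both tensor factors land in $K$, since they do not involve the generator being reflected. The maps $\Tt_j$ preserve braided commutators, so the result is the cycle of \eqref{eq:fork}.
\end{proof}

\begin{coro}\label{cor:presentation}
Let $W=M^\sigma$ be as in Theorem \ref{thm:twist}, for the subgroup generated by $\supp M$. The isomorphism $T(W)\to T(M)$ of \S\ref{subsec:cocycles} takes the relations of Theorem \ref{thm:presentation} to a minimal set of defining relations of $\toba(M)$. Each has at most two $G$-homogeneous components, and these components are again relations. \qed
\end{coro}

\begin{remark}\label{rem:missing}
The list for $\toba_q$ that \cite[Example 2.2]{ALS} recalls from \cite{An} has no relations in the weights of forks with $k\ge2$. Such forks exist exactly when the diagram has a branch vertex. Accordingly, $\toba(M)$ needs relations of degree $\alpha_a+\alpha_b+2\alpha_{j_1}+2\alpha_{j_2}$ in types $\delta_\theta$ and $\epsilon_\theta$, and of degree $3\alpha_2+2\alpha_3+\alpha_4$ in type $\phi_4$. No relation in \cite[Theorems 5.7 and 6.3]{ALS} has these degrees. Types $\alpha_\theta$ and $\gamma_\theta$ have no such forks.

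Here is a direct check for $D_4$ with central vertex $2$. Modulo $w_1^2$, $[w_1,w_3]$ and $[w_1,w_4]$, the tensor algebra is $F\oplus Fw_1$, where $F$ is free on $w_2$, $v=[w_1,w_2]$, $w_3$, $w_4$. In weight $2\alpha_1+2\alpha_2+\alpha_3+\alpha_4$, only the letters $v,w_3,w_4$ can occur in $F$. The other relations of the old list, and their images under $[w_1,-]$, contribute in this weight only consequences of relations of degree at most three in these letters. But $v,w_3,w_4$ generate a Nichols algebra of type $A_3$, whose quartic relation $[[v,w_3],[v,w_4]]$ does not follow from relations of lower degree. Compare the non-Serre relations of Lie algebras in characteristic two \cite{BGLL}.
\end{remark}

\section{Liftings of Nichols algebras}\label{sec:liftings}

Let $M$ be of type $\alpha_\theta$, $\gamma_\theta$, $\delta_\theta$, $\epsilon_\theta$ or $\phi_4$ over any finite group $G$. Put $\cT=T(M)\#\Bbbk G$ and $\cH=\toba(M)\#\Bbbk G$, with projection $\pi\colon\cT\to\cH$. The group $G$ acts on both by conjugation. Fix a space of relations $R$. The set of deformation parameters is
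\[
\cR_M=\Hom_G(R,\Bbbk).
\]

\begin{theorem}\label{thm:liftings}
For each $\lambda\in\cR_M$ there are $G$-equivariant linear maps $z_\lambda\colon R^d\to\cT^{<d}$, depending only on $\lambda|_{R^{<d}}$ and zero for $d=2$, with the following properties. Let $\cL(\lambda)$ be the quotient of $\cT$ by the relations
\begin{equation}\label{eq:rlambda}
r^\lambda=r-z_\lambda(r)-\lambda(r)(1-g),\qquad r\in R^d_g,\quad d\ge2,\quad g\in G.
\end{equation}
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item The element $r-z_\lambda(r)$ is $(g,1)$-primitive modulo the relations \eqref{eq:rlambda} of degree less than $d$.
\item $\cL(\lambda)$ is a lifting of $M$.
\item $\cL(\lambda)$ is a cocycle deformation of $\cH$. It is $L(\cA(\lambda),\cH)$ for the cleft object $\cA(\lambda)$ presented in \eqref{eq:cleft}.
\end{enumerate}
Conversely, every lifting of $M$ over $\Bbbk G$ is isomorphic to $\cL(\lambda)$ for some $\lambda\in\cR_M$ that vanishes on the component of $R$ of trivial $G$-degree.
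\end{theorem}

The maps $z_\lambda$ are given by formula \eqref{eq:conjugate}. Remark \ref{rem:choices} shows that any other recursive choice satisfying (a) gives the same family.

\subsection{Integrating the parameters}

An \emph{$n$-cochain} is a linear form $F$ on $\cH^{\ot n}$ that vanishes when an argument is $1$ and satisfies, for all $g\in G$,
\begin{gather*}
F(ga_1,\dots,a_n)=F(a_1,\dots,a_n)=F(a_1,\dots,a_ng),\\
F(\dots,ag,b,\dots)=F(\dots,a,gb,\dots).
\end{gather*}
By restriction, cochains are the $G$-invariant forms on $(\toba(M)^+)^{\ot n}$. The Hochschild differential $\delta$ with trivial coefficients is dual to the bar differential. So the cohomology is $\Hom_G(H_n(\toba(M)),\Bbbk)$, degree by degree. It equals $\cR_M$ for $n=2$, and it vanishes for $n=3$ by Corollary \ref{cor:parity}.

Consider forms $\omega=\varepsilon\ot\varepsilon+\sum_{d\ge2}\omega_d$, where $\omega_d$ is a $2$-cochain of degree $d$. They are convolution-invertible. The product \eqref{eq:dot} is defined for any such $\omega$, though it need not be associative. It satisfies $g\bullet a=ga$, $a\bullet g=ag$, and $a\bullet b=ab+(\text{terms of lower degree})$. Define a linear form $\zeta_\omega$ on $\cT$ by $\zeta_\omega(g)=1$ and
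\[
\zeta_\omega(x_1\cdots x_d\,g)=\varepsilon\big(x_1\bullet(x_2\bullet(\cdots\bullet x_d))\big),\qquad x_i\in M,\ g\in G .
\]
It is $G$-invariant, and its restriction to $\cT^d$ depends only on $\omega_2,\dots,\omega_d$.

\begin{prop}\label{prop:integrate}
There is a family $(\omega_\lambda)_{\lambda\in\cR_M}$ of Hopf $2$-cocycles of this form such that $\zeta_{\omega_\lambda}|_R=\lambda$. Moreover, the components of $\omega_\lambda$ of degree at most $d$ depend only on $\lambda|_{R^{\le d}}$.
\end{prop}

\begin{proof}
Put $\{a,b,c\}=(a\bullet b)\bullet c-a\bullet(b\bullet c)$ and $\Phi(a,b,c)=\varepsilon\{a,b,c\}$. Then $\Phi$ is a $3$-cochain and
\[
\{a,b,c\}=\Phi(a_{(1)},b_{(1)},c_{(1)})\,a_{(2)}b_{(2)}c_{(2)}.
\]
So $\omega$ is a Hopf $2$-cocycle if and only if $\Phi=0$. We choose the $\omega_d$ recursively. Suppose that the lower components have been chosen so that $\Phi$ vanishes in degrees less than $d$, and put $\omega_d=0$ for the moment.

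Any bilinear product satisfies
\[
a\bullet\{b,c,u\}-\{a\bullet b,c,u\}+\{a,b\bullet c,u\}-\{a,b,c\bullet u\}+\{a,b,c\}\bullet u=0 .
\]
Applying $\varepsilon$ for homogeneous $a,b,c,u$ of total degree $d$ gives $\delta\Phi_d=0$. Since the third cohomology vanishes, $\Phi_d=\delta\tau$ for a $2$-cochain $\tau$ of degree $d$. Adding any $2$-cochain $\tau$ of degree $d$ to $\omega$ leaves the lower components of $\Phi$ unchanged and subtracts $\delta\tau$ from $\Phi_d$. So we can achieve $\Phi_d=0$.

We may still add to $\omega_d$ any $\tau$ of degree $d$ with $\delta\tau=0$. Write $r\in R^d$ as $\sum x_iy_i$ with $x_i\in M$. Then $\zeta_\omega(r)$ increases by $\sum\tau(x_i,\pi(y_i))$. By \eqref{eq:hopf}, every invariant form on $R^d$ arises in this way. So we can also achieve $\zeta_\omega=\lambda$ on $R^d$. These choices involve only $\lambda|_{R^{\le d}}$, and the process ends because $\dim\cH<\infty$.
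\end{proof}

\subsection{The classification}

\begin{lemma}\label{lem:leading}
Let $\varphi\colon\cT\to L$ be a map of filtered algebras with $\gr L=\cH$ and $\gr\varphi=\pi$. Suppose that each homogeneous $r\in R^{<d}$ is the leading term of some $\tilde r\in\ker\varphi$. Then $\ker\varphi\cap\cT^{<d}$ lies in the ideal generated by the $\tilde r$.
\end{lemma}

\begin{proof}
The leading term of $y\in\ker\varphi\cap\cT^{<d}$ lies in $\ker\pi$. So it is a sum of homogeneous products $arb$ with $r\in R^{<d}$. Subtract the corresponding sum of the $a\tilde rb$ from $y$, and use induction on the degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liftings}]
Write $\omega=\omega_\lambda$ and $\zeta=\zeta_\omega$, and put $\cA(\lambda)=\cH_\omega$. The Hopf algebra $\cH^\omega$ has the same coalgebra as $\cH$, and its product differs from that of $\cH$ by terms of lower degree. Hence it is a lifting of $M$.

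Let $\psi\colon\cT\to\cA(\lambda)$ and $\varphi_\lambda\colon\cT\to\cH^\omega$ be the algebra maps that are the identity on $M$ and $G$. Then $\zeta=\varepsilon\psi$, and $\varphi_\lambda$ is a lifting map. Since $\cA(\lambda)$ is a bicomodule algebra, a check on generators gives
\[
\Delta\psi=(\psi\ot\pi)\Delta=(\varphi_\lambda\ot\psi)\Delta .
\]
Applying counits, we get $\psi=\zeta*\pi=\varphi_\lambda*\zeta$. The form $\zeta$ is convolution-invertible, since it agrees with $\varepsilon$ on $\Bbbk G$. So $\varphi_\lambda=\zeta*\pi*\zeta^{-1}$. For $r\in R^d_g$ define
\begin{equation}\label{eq:conjugate}
r^\lambda=\zeta^{-1}(r_{(1)})\,r_{(2)}\,\zeta(r_{(3)}).
\end{equation}
Then $\varphi_\lambda(r^\lambda)=\pi(r)=0$.

The iterated coproduct of $r$ is $r\ot1\ot1+g\ot r\ot1+g\ot g\ot r$ plus terms whose three factors have degree less than $d$. Also, $\zeta^{-1}(r)+\zeta(r)$ involves only the values of $\zeta$ on $\cT^{<d}$, and $\zeta(r)=\lambda(r)$. Thus $r^\lambda$ has the form \eqref{eq:rlambda}, where $z_\lambda(r)\in\cT^{<d}$ depends only on $\lambda|_{R^{<d}}$. The map $z_\lambda$ is equivariant because $\zeta$ is invariant. It is zero for $d=2$ because quadratic relations are primitive.

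By Lemma \ref{lem:leading}, the $r^\lambda$ generate $\ker\varphi_\lambda$, so $\cL(\lambda)\simeq\cH^\omega$. The same lemma applied to $\psi$ gives
\begin{equation}\label{eq:cleft}
\cA(\lambda)\simeq\cT/\big\langle\zeta^{-1}(r_{(1)})\,r_{(2)}:r\in R\big\rangle .
\end{equation}
This proves (b) and (c).

The element $\Delta(r^\lambda)-r^\lambda\ot1-g\ot r^\lambda$ belongs to $\cT^{<d}\ot\cT^{<d}$ and is killed by $\varphi_\lambda\ot\varphi_\lambda$. So it lies in $N\ot\cT+\cT\ot N$, where $N=\ker\varphi_\lambda\cap\cT^{<d}$. By Lemma \ref{lem:leading}, $N$ is contained in the ideal generated by the relations of degree less than $d$. Since $1-g$ is $(g,1)$-primitive, (a) follows.

Conversely, let $L$ be a lifting with lifting map $\varphi$. Suppose that $\lambda$ has been defined on $R^{<d}$ so that $\varphi(r^\lambda)=0$ for $r\in R^{<d}$. This determines $z_\lambda$ on $R^d$. For $r\in R^d_g$, the element $y=\varphi(r-z_\lambda(r))$ is $(g,1)$-primitive by (a). So
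\[
y=\varphi(x)+\nu(1-g)\qquad\text{with }x\in M_g,\ \nu\in\Bbbk .
\]
By Corollary \ref{cor:parity} we have $g\cdot r=r$, so $y$ commutes with $g$. Since $g\cdot x=-x$, this forces $x=0$. Put $\lambda(r)=\nu$ if $g\ne1$, and $\lambda(r)=0$ if $g=1$. This is a linear form on $R^d$, invariant because $z_\lambda$ and $\varphi$ are equivariant, and $\varphi(r^\lambda)=0$.

In the end $\varphi$ induces a Hopf algebra surjection $\cL(\lambda)\to L$. It is an isomorphism, since both sides have dimension $\dim\cH$.
\end{proof}

\begin{remark}\label{rem:choices}
The family does not depend on how the relations are normalized. Let $z'\colon R^d\to\cT^{<d}$ be any equivariant map satisfying (a). Apply the argument for the converse to $\varphi_\lambda$ and $z'$, and then Lemma \ref{lem:leading}. This gives $z'(r)\equiv z_\lambda(r)+\nu(r)(1-g)$ modulo the relations of lower degree, with $\nu$ invariant. So passing from $z_\lambda$ to $z'$ only translates the parameters in degree $d$. This covers the recursive definition of the correction terms in \cite[Theorem 6.3]{ALS}.

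Similarly, changing $r$ by an element of $T^+\Jc+\Jc T^+$ of the same degree only changes its lower order terms, modulo the relations of lower degree. So the relations of Corollary \ref{cor:presentation}, or any other homogeneous representatives, may serve as leading terms. Finally, if $r_{(1)}\ot\pi(r_{(2)})=r\ot1$, as holds for quadratic $r$, then $\psi(r)=\lambda(r)$. The corresponding relation of $\cA(\lambda)$ can then be written $r=\lambda(r)$.
\end{remark}

\begin{coro}
Let $H$ be a finite-dimensional pointed Hopf algebra with non-abelian group $G$. Assume that its infinitesimal braiding $M$ is braid-indecomposable, has at least four simple summands, and has support generating $G$. Then $H\simeq\cL(\lambda)$ for some $\lambda\in\cR_M$. In particular $H$ is a cocycle deformation of $\toba(M)\#\Bbbk G$.
\end{coro}

\begin{proof}
By \cite[Theorem 2.5]{HV}, a module with these properties and with finite-dimensional Nichols algebra belongs to one of the five families. Apply Theorems \ref{thm:generation} and \ref{thm:liftings}.
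\end{proof}

\section{Future directions}\label{sec:future}

\begin{question}
Does Theorem \ref{thm:parity} hold for all $n$? Our induction uses the bound $n\le3$ to make $H_n(B')_{\mu+\alpha}$ vanish.
\end{question}

\begin{question}
The proofs of Theorems \ref{thm:generation} and \ref{thm:liftings} use only that $\toba(M)$ is finite-dimensional and that $\tw=(-1)^n$ on $H_n$ for $n\le3$, for $M$ and $M^*$. Which other Nichols algebras over non-abelian groups have this property?
\end{question}

\begin{thebibliography}{AAAA}

\bibitem[AAG]{AAG} N. Andruskiewitsch, I. Angiono, A. Garc\'ia Iglesias. \emph{Liftings of Nichols algebras of diagonal type I. Cartan type A}. Int. Math. Res. Not. \textbf{2017}, 2793--2884.

\bibitem[A+]{A+} N. Andruskiewitsch, I. Angiono, A. Garc\'ia Iglesias, A. Masuoka, C. Vay. \emph{Lifting via cocycle deformation}. J. Pure Appl. Algebra \textbf{218} (2014), 684--703.

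\bibitem[AHS]{AHS} N. Andruskiewitsch, I. Heckenberger, H.-J. Schneider. \emph{The Nichols algebra of a semisimple Yetter-Drinfeld module}. Amer. J. Math. \textbf{132} (2010), 1493--1547.

\bibitem[AS1]{AS1} N. Andruskiewitsch, H.-J. Schneider. \emph{Pointed Hopf algebras}. MSRI Publ. \textbf{43} (2002), 1--68.

\bibitem[AS2]{AS2} N. Andruskiewitsch, H.-J. Schneider. \emph{On the classification of finite-dimensional pointed Hopf algebras}. Ann. of Math. \textbf{171} (2010), 375--417.

\bibitem[AV]{AV} N. Andruskiewitsch, C. Vay. \emph{Finite dimensional Hopf algebras over the dual group algebra of the symmetric group in three letters}. Comm. Algebra \textbf{39} (2011), 4507--4517.

\bibitem[An]{An} I. Angiono. \emph{On Nichols algebras of diagonal type}. J. Reine Angew. Math. \textbf{683} (2013), 189--251.

\bibitem[AnG]{AnG} I. Angiono, A. Garc\'ia Iglesias. \emph{Liftings of Nichols algebras of diagonal type II. All liftings are cocycle deformations}. Selecta Math. \textbf{25} (2019), Paper No. 5.

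\bibitem[AnGu]{AnGu} I. Angiono, O. S. Guti\'errez. \emph{Pointed Hopf algebras over non-abelian groups with decomposable braidings, II}. arXiv:2612.06253.

\bibitem[AKM]{AKM} I. Angiono, M. Kochetov, M. Mastnak. \emph{On rigidity of Nichols algebras}. J. Pure Appl. Algebra \textbf{219} (2015), 5539--5559.

\bibitem[ALS]{ALS} I. Angiono, S. Lentner, G. Sanmarco. \emph{Pointed Hopf algebras over non-abelian groups with non-simple standard braidings}. Proc. London Math. Soc. \textbf{127} (2023); arXiv:2206.10726.

\bibitem[AnS]{AnS} I. Angiono, G. Sanmarco. \emph{Pointed Hopf algebras over non-abelian groups with decomposable braidings. I}. J. Algebra \textbf{549} (2020), 78--111.

\bibitem[BGLL]{BGLL} S. Bouarroudj, P. Grozman, A. Lebedev, D. Leites. \emph{Divided power (co)homology. Presentations of simple finite dimensional modular Lie superalgebras with Cartan matrix}. arXiv:0911.0243.

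\bibitem[De]{De} M. Demazure. \emph{A very simple proof of Bott's theorem}. Invent. Math. \textbf{33} (1976), 271--272.

\bibitem[DT]{DT} Y. Doi, M. Takeuchi. \emph{Multiplication alteration by two-cocycles -- the quantum version}. Comm. Algebra \textbf{22} (1994), 5715--5732.

\bibitem[GaM]{GaM} G. A. Garc\'ia, M. Mastnak. \emph{Deformation by cocycles of pointed Hopf algebras over non-abelian groups}. arXiv:1203.0957.

\bibitem[GK]{GK} V. Ginzburg, S. Kumar. \emph{Cohomology of quantum groups at roots of unity}. Duke Math. J. \textbf{69} (1993), 179--198.

\bibitem[GrM]{GrM} L. Grunenfelder, M. Mastnak. \emph{Pointed and copointed Hopf algebras as cocycle deformations}. arXiv:0709.0120.

\bibitem[H1]{H1} I. Heckenberger. \emph{The Weyl groupoid of a Nichols algebra of diagonal type}. Invent. Math. \textbf{164} (2006), 175--188.

\bibitem[H2]{H2} I. Heckenberger. \emph{Classification of arithmetic root systems}. Adv. Math. \textbf{220} (2009), 59--124.

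\bibitem[HS]{HS} I. Heckenberger, H.-J. Schneider. \emph{Hopf algebras and root systems}. Math. Surveys Monogr. \textbf{247}, Amer. Math. Soc. (2020).

\bibitem[HV]{HV} I. Heckenberger, L. Vendramin. \emph{A classification of Nichols algebras of semisimple Yetter-Drinfeld modules over non-abelian groups}. J. Eur. Math. Soc. \textbf{19} (2017), 299--356.

\bibitem[L]{L} S. Lentner. \emph{New large-rank Nichols algebras over nonabelian groups with commutator subgroup $\Z_2$}. J. Algebra \textbf{419} (2014), 1--33.

\bibitem[MO]{MO} S. Majid, R. Oeckl. \emph{Twisting of quantum differentials and the Planck scale Hopf algebra}. Comm. Math. Phys. \textbf{205} (1999), 617--655.

\bibitem[Ma]{Ma} A. Masuoka. \emph{Defending the negated Kaplansky conjecture}. Proc. Amer. Math. Soc. \textbf{129} (2001), 3185--3192.

\bibitem[S]{S} P. Schauenburg. \emph{Hopf bi-Galois extensions}. Comm. Algebra \textbf{24} (1996), 3797--3825.

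\bibitem[X]{X} \emph{On the Andruskiewitsch--Schneider conjecture}. Preprint, arXiv:2612.22198.

\end{thebibliography}
\end{document}
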